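\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\up{\uparrow}
\def\down{\downarrow}
\def\Li{{\rm Li}}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\vev#1{\langle #1 \rangle}
\def\EE{\mathbb{E}}
\def\rhobar{\bar{\rho}}

\begin{document}

\title{Exact S-matrix thermodynamics of Fermi gases in the two-dimensional unitary limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two spatial dimensions a unitary limit can be defined by requiring the two-body S-matrix to equal $-1$. The thermodynamics of this limit has so far been computed only approximately. We give a Galilean invariant pair Hamiltonian that realizes the limit, and solve it exactly. The interaction is the contact interaction averaged along the free motion for a time $\tau$, and it is non-local. As $\tau\to\infty$ its s-wave S-matrix tends to a constant $e^{-i\pi\nu}$. We prove that for every $\nu>-1$ and every $\mu/T$, the pressure of the two-component Fermi gas converges to a closed form of thermodynamic Bethe ansatz type. In the attractive unitary limit $\nu\to-1$ it is the pressure of an ideal Bose gas, and the Bertsch parameter is $\xi=0$. In the repulsive unitary limit $\nu=1$ it is the pressure of an ideal gas with exclusion parameter $2$, and $\xi=2$. The scaling function $c$ at $\mu/T\to0$ equals $1$ and $2/5$ respectively, whereas the foam diagram approximation gives $0.625$ and $0.304$. We also show that the shear relaxation time of these gases diverges in the limit, although their two-body cross section saturates unitarity.
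\end{abstract}

\maketitle

\section{Introduction}

A quantum gas is said to be in the unitary limit when its s-wave S-matrix is $S=-1$ at all relevant energies. The interaction then supplies no scale, and the thermodynamics is described by functions of $\mu/T$ alone. In one dimension these functions follow exactly from the thermodynamic Bethe ansatz (TBA)\cite{YangYang}. In higher dimensions there is no small parameter.

How and LeClair proposed a unitary limit in two dimensions\cite{HL}. They computed its scaling functions with a TBA-like resummation of two-body ``foam diagrams''\cite{HL0}, and estimated the ratio $\eta/s$ of shear viscosity to entropy density. Their work leaves two questions open. The first is whether any Hamiltonian realizes the limit, since a zero-range interaction in two dimensions has $S=-1$ at a single energy only and is scale invariant only when free\cite{Moroz}. The second is the size of the corrections to the resummation. It gives a negative specific heat for attractive fermions at low temperature, and for repulsive fermions it does not reach temperatures below about $4\,T_F$.

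Later work has concentrated on short-range gases, whose coupling runs. Their equation of state has been computed with Luttinger-Ward theory\cite{Bauer} and by Monte Carlo\cite{Drut}, and their viscosity with kinetic theory\cite{Schafer,Bruun,Enss}. Rigorous energy expansions concern the dilute limit, where the phase shift is small; see \cite{Hainzl} and references therein. We know of no exact equation of state for a two-dimensional gas with $S=-1$.

In this paper we obtain one. The idea comes from the S-matrix approach itself: if only on-shell data are to matter, the off-shell matrix elements should be removed from the Hamiltonian. We do this by averaging the contact interaction along the free motion for a time $\tau$. The result is a pair interaction with an ordinary scattering theory, whose phase shift becomes constant as $\tau\to\infty$. We prove that in this limit the pressure is given by a TBA equation with kernel proportional to $\log S$, at all temperatures and with no expansion in the phase shift.

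The formula we arrive at is known as an approximation. Replacing the potential by the phase shift in the Hartree-Fock energy is an old prescription\cite{Fukuda,Kohler}. The closest earlier work is that of Ruiz Arriola, Szpigel and Tim\'oteo\cite{Arriola}, who drive a three-dimensional interaction on shell with the similarity renormalization group and then evaluate its Hartree-Fock ground state energy. It is also known that the mean-field theory of a two-dimensional contact interaction is equivalent to Haldane's exclusion statistics\cite{Haldane,Bhaduri,Hansson}. What is new here is a Hamiltonian with $S\to-1$ for which this formula is exact, the proof of that fact, and the sharp stability bound on which the attractive case rests. The limit is related to the Kac limit\cite{Kac}, with time in place of distance. However a Kac potential has a small phase shift in each of many partial waves, whereas here a single partial wave scatters maximally.

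Section II introduces the model, its S-matrix and the stability bound. The equation of state is stated in section III and proved in section IV. Attractive and repulsive fermions are worked out in sections V and VI, and section VII treats shear relaxation. Two technical arguments are given in the appendices.

\section{The model and its unitary limit}

\subsection{Hamiltonian}

We set $\hbar=k_B=m=1$, $\omega_p=p^2/2$ and $(dp)=d^2p/(2\pi)^2$. The gas consists of spin $1/2$ fermions on a square torus of side $L$, with kinetic energy $K=\sum_{p,\sigma}\omega_p c^\dagger_{p\sigma}c_{p\sigma}$ and particle number $N$. For a function $F$ of two momenta define
\beq
\label{BF}
B_F(x,t)=\frac{1}{L^2}\sum_{p,p'}F(p,p')\,
e^{i(p+p')\cdot x-i(\omega_p+\omega_{p'})t}\,c_{p'\down}c_{p\up}
\eeq
For $F=1$ this is the freely evolved field $B=\psi_\down\psi_\up$.

Fix a real even Schwartz function $a(t)$ with $\int a^2=1$, whose Fourier transform $\hat a$ is supported in $[-1,1]$. Let $a_\tau(t)=\tau^{-1/2}a(t/\tau)$, $u=a^2$ and $u_\tau=a_\tau^2$. The Hamiltonian is
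\beq
\label{H}
H=K+2\pi\nu\,W,\qquad
W=\int dt\,u_\tau(t)\int d^2x\;B^\dagger(x,t)B(x,t)
\eeq
Positive $\nu$ is repulsive. Equivalently $W=\sum_{i<j}V_{ij}$, where $V$ conserves momentum and has matrix elements $L^{-2}\hat u_\tau(E_1-E_2)$ between pairs of kinetic energies $E_1$ and $E_2$. Here
\beq
\label{uhat}
\hat u_\tau(E_1-E_2)=\int\frac{dE}{2\pi}\,\hat a_\tau(E-E_1)\,\hat a_\tau(E-E_2),
\qquad \hat u_\tau(0)=1
\eeq
Thus $V$ agrees with the contact interaction on shell, and vanishes when $|E_1-E_2|>2/\tau$. In the infinite plane it is translation, rotation and Galilean invariant. It does not depend on spin, and acts only in the s-wave.

The only scale in $H$ is $\tau$. Apart from a factor $T^2$, the pressure depends on $\mu/T$, $\tau T$ and $L^2T$. The limit $\tau\to\infty$ is therefore also the limit of high temperature and density for one fixed Hamiltonian, and $1/\tau$ plays the part of the binding energy near a resonance. Below we assume $\tau,L\geq1$, and $C$ denotes constants independent of $\tau$ and $L$.

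\subsection{S-matrix}

In Appendix A we show that the s-wave S-matrix in the plane satisfies
\beq
\label{Slimit}
\|S\phi-e^{-i\pi\nu}\phi\|=O(\tau^{-n})\qquad\text{for all }n
\eeq
for every smooth wave packet $\phi$ with compact support at positive energy. The phase shift thus tends to the constant $-\pi\nu/2$. The kernel $G=-2i\log S$, normalized as for fermions in \cite{HL}, becomes
\beq
\label{G}
G=-2\pi\nu
\eeq
The values $\nu=\pm1$ give $S=-1$, and reproduce the repulsive and attractive unitary kernels of that paper.

\subsection{Stability}

The interaction is controlled by the kinetic energy:
\beq
\label{stab}
0\leq 2\pi W\leq K+\frac{N}{\tau}+\frac{C}{L}(K+N)
\eeq
In the plane the last term is absent. The factor $2\pi$ cannot be increased, since an unpolarized Fermi sea has $K=2\pi W$ per unit area.

To prove this we write the kinetic energy through density modes, as in one-dimensional bosonization\cite{Mattis}. Let ${\cal S}_{qE}$ be the sum over particles of the one-body operator
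\[
s_{qE}=\sigma^z\sum_p\hat a_\tau(E-\omega_p+\omega_{p-q})\,|p-q\rangle\langle p|
\]
It removes momentum $q$ and an energy close to $E$. On states with finitely many occupied momenta, which form a core, we claim that
\beq
\label{sos}
\frac{1}{L^2}\sum_q\int_0^\infty\frac{dE}{2\pi}\,
{\cal S}_{qE}^\dagger{\cal S}_{qE}=\sum_i h(p_i)-W
\eeq
where
\[
h(p)=\frac{1}{L^2}\sum_{p'}\int_0^\infty\frac{dE}{2\pi}\,
\hat a_\tau(E-\omega_p+\omega_{p'})^2
\]
The terms in which both factors act on the same particle give $h$. Consider next a matrix element in which particle $i$ gains energy $E_1$ and particle $j$ loses energy $E_2$. The term $s^{(i)\dagger}s^{(j)}$ contributes
\[
\frac{\sigma^z_i\sigma^z_j}{L^2}\int_0^\infty\frac{dE}{2\pi}\,
\hat a_\tau(E-E_1)\,\hat a_\tau(E-E_2)
\]
The term $s^{(j)\dagger}s^{(i)}$, with $q\to-q$, gives the same expression with $E_{1,2}\to-E_{1,2}$. As $\hat a$ is even, it supplies the integral over $E<0$. By eq. (\ref{uhat}) the two terms sum to $\sigma^z_i\sigma^z_jV_{ij}$. Since $V_{ij}$ acts only on symmetric orbital states, and hence on spin singlets, we may put $\sigma^z_i\sigma^z_j=-1$. This gives eq. (\ref{sos}).

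Each integral in $h(p)$ is at most $1$, and vanishes unless $\omega_{p'}<\omega_p+1/\tau$. Counting lattice points in this disc,
\[
2\pi h(p)\leq\omega_p+1/\tau+C(1+\omega_p)/L
\]
The left side of eq. (\ref{sos}) is non-negative, so eq. (\ref{stab}) follows.

For $\nu>-1$ and large $L$, the Hamiltonian is therefore well defined as a quadratic form. For some $\kappa>0$ depending only on $\nu$,
\beq
\label{coercive}
\kappa K-2N\leq H\leq C(K+N)
\eeq

\section{Exact thermodynamics from the S-matrix}

The pressure of one free fermion component is $p_0(\mu)=-(T^2/2\pi)\,\Li_2(-e^{\mu/T})$. Its free energy density is $f_0(n)=\sup_\mu[\mu n-p_0(\mu)]$. Our main result is the following.

\bigskip
\noindent{\bf Equation of state.} {\it Let $\nu>-1$, $T>0$ and $\mu$ be fixed. As $\tau,L\to\infty$, in any order or jointly,}
\beq
\label{main}
\frac{T}{L^2}\log\Tr e^{-(H-\mu N)/T}\;\longrightarrow\;
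P_\nu=\max_{n_1,n_2\geq0}
\Bigl[\mu(n_1+n_2)-f_0(n_1)-f_0(n_2)-2\pi\nu\,n_1n_2\Bigr]
\eeq
{\it The limit does not depend on the profile $a$.}
\bigskip

To evaluate the maximum, use the relation between the two ideal gases in two dimensions\cite{May}. One has $f_0(n)=f_B(n)+\pi n^2$, where $f_B$ is the free energy density of ideal bosons and $f_B'(n)=T\log(1-e^{-2\pi n/T})$. The function $f_B$ is strictly convex. The form $n_1^2+n_2^2+2\nu n_1n_2$ is convex for $|\nu|\leq1$. For $-1<\nu\leq1$ the maximum is therefore unique, and has $n_1=n_2\equiv n$.

The stationarity condition is a TBA equation for a pseudo-energy $\varepsilon$:
\beq
\label{TBA}
\varepsilon(p)=\omega_p-\mu-\int(dp')\,\frac{G}{e^{\varepsilon(p')/T}+1}
\eeq
With $z=e^{\mu/T}$ and $y=e^{-(\varepsilon-\omega+\mu)/T}$, it reads
\beq
\label{yexact}
y=(1+zy)^{-\nu}
\eeq
This replaces the foam diagram equation $y=1-\nu y^{-1}\log(1+zy)$ of \cite{HL}.

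All scaling functions are conveniently expressed through $D=\log(1+zy)=2\pi n/T$. This equals $T_F/T$, where $T_F=2\pi n$ is the Fermi temperature of one component. Following \cite{HL}, write the pressure per component as $\pi T^2c/12$, and let $\xi$ be the energy per particle in units of $T_F/2$. Then
\begin{align}
\label{zD}
z&=e^{(1+\nu)D}\,(1-e^{-D})\\
\label{cD}
c&=\frac{6}{\pi^2}\Bigl[\Li_2(1-e^{-D})+\frac{1+\nu}{2}\,D^2\Bigr]\\
\label{xiD}
\xi&=1+\nu+\frac{2}{D^2}\,\Li_2(1-e^{-D})
\end{align}
The finite-size density and energy converge to these values, because $\log\Tr e^{-(H-\mu N)/T}$ is convex in $(1/T,\mu/T)$ and its limit is differentiable. Eqs. (\ref{zD}) and (\ref{cD}) are those of an ideal gas with exclusion parameter $1+\nu$\cite{Haldane}.

\section{Derivation of the equation of state}

One inequality is immediate. Take as a trial state the free Gibbs state with two chemical potentials, chosen to give densities $n_1$ and $n_2$. Only forward scattering contributes to $\vev{W}$, so $\vev{W}=\vev{N_\up}\vev{N_\down}/L^2$. The Gibbs variational principle then shows that the lower limit in eq. (\ref{main}) is at least $P_\nu$.

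For the opposite inequality we move the time average from the interaction onto the state. The averaged state becomes stationary under the free motion, which fixes its four-point function.

\subsection{The limiting state}

Choose a sequence $\tau,L\to\infty$ along which the pressure tends to its upper limit. We pass to subsequences as needed. Let $\rho$ be the Gibbs state, $\vev{\cdot}$ its expectation, and ${\sf S}$ the von Neumann entropy.

The partition function is at least $1$, so $\vev{H-\mu N}-T{\sf S}(\rho)\leq0$. The variational principle for a free gas gives $\vev{\kappa K/2-(\mu+3)N}-T{\sf S}(\rho)\geq-CL^2$. Together with eq. (\ref{coercive}), these imply
\beq
\label{apriori}
\vev{K+N}\leq CL^2
\eeq
Define
\beq
\rhobar=\int dt\,u_\tau(t)\,e^{-iKt}\rho\,e^{iKt}
\eeq
This state is translation and gauge invariant, and has the same momentum distribution as $\rho$. By concavity ${\sf S}(\rhobar)\geq{\sf S}(\rho)$. Moreover
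\beq
\label{move}
\int dt\,u_\tau(t)\int d^2x\,\vev{B_F^\dagger(x,t)B_{F'}(x,t)}
=L^2\,\rhobar(B_F^\dagger B_{F'})
\eeq
where $B_F\equiv B_F(0,0)$.

A Schwartz wave function on the plane defines one on the torus by periodization. This commutes with translations and with the free motion, and scalar products converge as $L\to\infty$. Along a subsequence, the correlation functions of $\rhobar$ therefore converge to those of a state $\Gamma$ on the fermion algebra of the plane. The convergence extends to $B_F^\dagger B_{F'}$ for Schwartz $F,F'$. Indeed such an $F$ is a rapidly convergent sum of products of Hermite functions, and $B_F$ is bounded uniformly in $L$.

Since $\int|u_\tau(t+s)-u_\tau(t)|\,dt\leq C|s|/\tau$, the state $\Gamma$ is invariant under the group $\alpha_X$, $X=(x,t)$, of translations and free evolutions. The gauge invariant observables form a separable algebra that is asymptotically abelian under translations. Hence $\Gamma$ is an average $\Gamma=\EE\,\Gamma_\lambda$ of ergodic invariant states. In the representation of each $\Gamma_\lambda$, the only invariant vectors are multiples of the state vector (\cite{BR}, section 4.3).

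The two-point function of $\Gamma_\lambda$ is a $2\times2$ spin matrix $0\leq\gamma(p)\leq1$. Let $n_1,n_2$ be the eigenvalues of $\hat n=\int(dp)\,\gamma$, and let $e=\int(dp)\,\omega_p\,\tr\gamma$. Smooth compactly supported averages of the momentum distribution converge, and eq. (\ref{apriori}) controls the tail. Thus
\beq
\label{onebody}
\lim\frac{\vev{N}}{L^2}=\EE(n_1+n_2),\qquad
\liminf\frac{\vev{K}}{L^2}\geq\EE\,e
\eeq
The Pauli principle gives $e\geq\pi(n_1^2+n_2^2)$, so $\EE\,n_1n_2$ is finite.

In Appendix B we prove that the four-point function of each $\Gamma_\lambda$ obeys Wick's rule. For symmetric Schwartz $F,F'$ this gives
\beq
\label{wick}
\Gamma(B_F^\dagger B_{F'})=\EE\int(dp)(dp')\,\bar F F'\,{\cal D},\qquad
{\cal D}=\tfrac12\bigl[\tr\gamma(p)\,\tr\gamma(p')-\tr\gamma(p)\gamma(p')\bigr]
\eeq
Note that ${\cal D}\geq0$ and $\int(dp)(dp')\,{\cal D}=\det\hat n=n_1n_2$.

\subsection{Energy}

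We now show that
\beq
\label{energy}
\liminf\frac{\vev{H}}{L^2}\geq\EE\,(e+2\pi\nu\,n_1n_2)
\eeq
The difficulty is that $B$ is unbounded, so energy could escape to large momenta.

\bigskip
\noindent{\it Repulsive case.} Let $w\geq0$ be smooth, even and supported in $[-1,1]$, with $\int w=1$. Take $F=\hat w(\omega_p+\omega_{p'})$, so that $B_F(x,t)=\int ds\,w(s)B(x,t+s)$. By the Schwarz inequality,
\[
B_F^\dagger B_F(x,t)\leq\int ds\,w(s)\,B^\dagger B(x,t+s)
\]
Let $v(t)=\min_{|s|\leq1}u_\tau(t+s)$. Then $v*w\leq u_\tau$, and $\int(u_\tau-v)\leq C/\tau$. Integrating the last inequality against $v$ gives
\[
\vev{W}/L^2\geq\rhobar(B_F^\dagger B_F)-C\|B_F\|^2/\tau
\]
Take the limit with eq. (\ref{wick}), and then let $w$ tend to a $\delta$-function, so that $F\to1$ with $|F|\leq1$. This gives $\liminf\vev{W}/L^2\geq\EE\,n_1n_2$. With eq. (\ref{onebody}), it proves eq. (\ref{energy}) for $\nu\geq0$.

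\bigskip
\noindent{\it Attractive case.} By Plancherel's theorem,
\[
W=\int\frac{dE}{2\pi}\int d^2x\,B_{[E]}^\dagger B_{[E]},\qquad
B_{[E]}(x)=\int dt\,a_\tau(t)\,e^{iEt}B(x,t)
\]
The operator $B_{[E]}$ only removes pairs whose energy is within $1$ of $E$. Fix $\Lambda_0\geq1$ and $\Lambda\geq2\Lambda_0+2$. Split $W=W_1+W_2$ into the parts $E\leq\Lambda$ and $E>\Lambda$.

Let $\chi(p)$ be smooth and compactly supported, with $0\leq\chi\leq1$ and $\chi=1$ for $\omega_p\leq\Lambda+1$. In $W_1$ we may replace $B$ by $B_F$ with $F=\chi(p)\chi(p')$. Extending the integral to all $E$ only increases the result. By eqs. (\ref{move}) and (\ref{wick}),
\beq
\label{W1}
\limsup\vev{W_1}/L^2\leq\EE\,n_1n_2
\eeq

In $W_2$ write $\psi=\psi^<+\psi^>$, according to whether $\omega_p\leq\Lambda_0$ or $\omega_p>\Lambda_0$. Correspondingly write $K=K^<+K^>$. The term $\psi^<\psi^<$ does not contribute. In the two mixed terms, the fast particle must have $\omega_p>\Lambda/2$. Having imposed this, we estimate each remaining term by again extending the integral to all $E$.

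For the mixed terms we use $\|\psi^<(x,t)\|^2\leq C\Lambda_0$. The mean number of particles with $\omega_p>\Lambda/2$ is at most $2\vev{K}/\Lambda$, so these terms are bounded by $CL^2\Lambda_0/\Lambda$. For the term $\psi^>\psi^>$ we use eq. (\ref{stab}), restricted to the Fock space of the modes above $\Lambda_0$. By the Schwarz inequality, for any $\delta>0$,
\beq
\label{W2}
2\pi\vev{W_2}\leq(1+\delta)\vev{K^>}+C_\delta L^2\Lambda_0/\Lambda+o(L^2)
\eeq
Since $|\nu|<1$, we can choose $(1+\delta)|\nu|=1$. The term $K^>$ then cancels in $H$, leaving
\[
\liminf\frac{\vev{H}}{L^2}\geq\liminf\frac{\vev{K^<}}{L^2}
-2\pi|\nu|\,\EE\,n_1n_2-C_\delta\frac{\Lambda_0}{\Lambda}
\]
Let $\Lambda\to\infty$ and then $\Lambda_0\to\infty$. The first term on the right becomes at least $\EE\,e$, which proves eq. (\ref{energy}).

\subsection{Entropy}

The remaining estimate is
\beq
\label{entropy}
\limsup\frac{T{\sf S}(\rho)}{L^2}\leq\EE\,\bigl[e-f_0(n_1)-f_0(n_2)\bigr]
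\eeq
Let $Q$ be a square of side $R$. Let $K_Q$ be the kinetic energy in $Q$ with Neumann boundary conditions, and $N_Q$ the particle number in $Q$. In a translation invariant state their means are $R^2$ times the corresponding densities.

Tile the torus with copies of $Q$, leaving a boundary strip made of $O(L)$ smaller rectangles. By eq. (\ref{apriori}) and the variational principle, each rectangle has bounded entropy. Entropy is subadditive for even fermion states\cite{Araki}, so at fixed $R$
\beq
\label{subadd}
{\sf S}(\rho)\leq{\sf S}(\rhobar)\leq(L/R)^2\,{\sf S}(\rhobar|_Q)+O(L)
\eeq
The operator $K_Q+N_Q$ has compact resolvent and bounded mean in $\rhobar|_Q$. Hence $\rhobar|_Q\to\Gamma|_Q$ in trace norm. With $\sigma_\delta=e^{-\delta(K_Q+N_Q)}/Z_\delta$, any state $\sigma$ of finite energy satisfies
\[
{\sf S}(\sigma)=\delta\,\sigma(K_Q+N_Q)+\log Z_\delta-{\sf S}(\sigma\|\sigma_\delta)
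\]
The relative entropy is lower semicontinuous, so
\[
\limsup{\sf S}(\rhobar|_Q)\leq{\sf S}(\Gamma|_Q)+C\delta R^2
\]
We let $\delta\to0$.

Next choose Hermitian $2\times2$ matrices $M_1,\ldots,M_J$, to be used as chemical potentials. Write $p_0(M)$ for the sum of $p_0$ over the eigenvalues of $M$. Sort the ergodic components into $J$ classes, according to which $i$ maximizes $\tr M_i\hat n-p_0(M_i)$. This writes $\Gamma=\sum_iw_i\Gamma_i$, and
\[
{\sf S}(\Gamma|_Q)\leq\sum_iw_i\,{\sf S}(\Gamma_i|_Q)+\log J
\]
The variational principle for the free gas in $Q$ gives, as $R\to\infty$,
\[
T{\sf S}(\Gamma_i|_Q)\leq\Gamma_i\Bigl(K_Q-\int_Q\psi^\dagger M_i\psi\Bigr)
+R^2p_0(M_i)+o(R^2)
\]
Inserting these bounds in eq. (\ref{subadd}) and letting $R\to\infty$,
\[
\limsup\frac{T{\sf S}(\rho)}{L^2}\leq
\EE\Bigl[e-\max_{i\leq J}\bigl(\tr M_i\hat n-p_0(M_i)\bigr)\Bigr]
\]
Let the $M_i$ run through a dense set. The maximum increases to a limit that is at least $f_0(n_1)+f_0(n_2)$, as one sees by taking $M$ diagonal in the eigenbasis of $\hat n$. Monotone convergence gives eq. (\ref{entropy}).

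Finally we combine eqs. (\ref{onebody}), (\ref{energy}) and (\ref{entropy}). The term $\EE\,e$ cancels, and
\begin{align*}
\liminf\frac{\vev{H-\mu N}-T{\sf S}(\rho)}{L^2}
&\geq\EE\bigl[f_0(n_1)+f_0(n_2)+2\pi\nu n_1n_2-\mu(n_1+n_2)\bigr]\\
&\geq-P_\nu
\end{align*}
The left side is minus the limiting pressure. This completes the proof of eq. (\ref{main}).

\section{Attractive fermions}

The attractive unitary limit is reached by letting $\nu$ decrease to $-1$ after $\tau,L\to\infty$. For $z<1$, eqs. (\ref{yexact})--(\ref{cD}) give
\beq
\label{bose}
y=\frac{1}{1-z},\qquad n=-\frac{T}{2\pi}\log(1-z),\qquad c=\frac{6}{\pi^2}\,\Li_2(z)
\eeq
These are the density and pressure of an ideal Bose gas at the same fugacity. In one dimension $S=-1$ gives bosons the thermodynamics of free fermions, and here the converse occurs. The range $z<1$ covers all densities. The limiting values are
\beq
\lim_{\mu/T\to0^-}c=1,\qquad
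\xi=\frac{\pi^2}{3}\Bigl(\frac{T}{T_F}\Bigr)^2+\cdots\quad(T\ll T_F)
\eeq
so the Bertsch parameter is $\xi=0$. In agreement with this, eq. (\ref{stab}) gives $H\geq-N/\tau$ in the plane at $\nu=-1$ itself, for every $N$ and $\tau$.

The foam diagram values are $c=0.6248$ and $\xi=1$\cite{HL}. The two theories agree through second order in the fugacity and differ at third order:
\[
D=z+\tfrac12z^2+\tfrac13z^3+\cdots\quad\text{(exact)},\qquad
D=z+\tfrac12z^2-\tfrac76z^3+\cdots\quad\text{(foam)}
\]
The exact free energy is analytic at every $T>0$ and has a positive specific heat. For this Hamiltonian the possible transition at $T=0.076\,T_F$ discussed in \cite{HL} is therefore absent in the limit.

\section{Repulsive fermions}

For $\nu=1$ no further limit is needed, and eq. (\ref{yexact}) is quadratic:
\beq
D=\log\frac{1+\sqrt{1+4z}}{2},\qquad
c=\frac{6}{\pi^2}\Bigl[\Li_2(1-e^{-D})+D^2\Bigr]
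\eeq
At $\mu=0$, $e^D$ is the golden ratio and $1-e^{-D}=(3-\sqrt5)/2$. Landen's value $\Li_2\bigl((3-\sqrt5)/2\bigr)=\pi^2/15-D^2$ then gives
\beq
\lim_{\mu/T\to0}c=\frac25
\eeq
The foam diagram value is $0.3040$.

The density increases with $\mu$ without bound. Thus the maximum density found in \cite{HL} at $T\approx4\,T_F$, and tentatively interpreted there as crystallization, does not occur for this Hamiltonian. At low temperature
\beq
\xi=2+\frac{\pi^2}{3}\Bigl(\frac{T}{T_F}\Bigr)^2+\cdots
\eeq
The value $\xi=2$ is also the energy of the fully polarized gas. At $T=0$ and $\nu=1$ the energy in eq. (\ref{main}) is $\pi(n_1+n_2)^2$ for every polarization. The repulsive unitary limit therefore lies exactly at the Stoner point. At any $T>0$ the entropy selects the unpolarized state.

\section{Relaxation of shear stress}

The estimate of $\eta/s$ in \cite{HL} assumes that the cross section sets the mean free time. At $S=-1$ and $T\sim T_F$ this time is of order $1/T$. The assumption fails for the Hamiltonian (\ref{H}), whose whole momentum distribution becomes conserved in the limit, as in an integrable gas.

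Let $O=\sum_{p,\sigma}\varphi(p)\,c^\dagger_{p\sigma}c_{p\sigma}$, with $\varphi$ real, smooth and compactly supported. An example is the kinetic shear stress $p_xp_y$ with a cutoff. Then for $\nu>-1$ and all initial states with $\vev{K+N}\leq C_0L^2$, evolved with $H$,
\beq
\label{frozen}
|\vev{O(t)}-\vev{O(0)}|\leq\epsilon(\tau,L)\,|t|\,L^2
\eeq
where $\epsilon(\tau,L)\to0$ as $\tau,L\to\infty$, uniformly in the state.

To prove this, note that eq. (\ref{coercive}) and the conservation of $H$ and $N$ give eq. (\ref{apriori}) at all times. It is then enough to show that $\vev{[W,O]}/L^2\to0$ along any sequence of states obeying eq. (\ref{apriori}). We may average these states over translations and gauge transformations, and construct $\Gamma$ as in section IV.

With $\Phi=\varphi(p)+\varphi(p')$ one has $[B,O]=B_\Phi$, so
\[
\vev{[W,O]}=2i\,{\rm Im}\int dt\,u_\tau(t)\int d^2x\,\vev{B^\dagger B_\Phi}
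\]
Replace $\Phi$ by $F'=\chi(p)\chi(p')\Phi$, with $\chi$ as in section IV and $\Lambda$ so large that $\chi=1$ on the support of $\varphi$. The difference $B_\Phi-B_{F'}$ consists of products of a bounded field and a field with $\omega_p>\Lambda$. By the Schwarz inequality and eqs. (\ref{stab}) and (\ref{apriori}), the error is at most $CL^2\Lambda^{-1/2}$.

The time integral now restricts the energy of the created pair as well. We may therefore replace $B^\dagger$ by $B_F^\dagger$, where $F$ is a real symmetric cutoff of larger radius. By eqs. (\ref{move}) and (\ref{wick}), the integral divided by $L^2$ tends to a real number. Letting $\Lambda\to\infty$ proves eq. (\ref{frozen}).

Thus a shear anisotropy survives for arbitrarily many multiples of $1/T$. Physically, a collision lasts a time $\tau$, which exceeds the nominal mean free time, so collisions cannot be treated as independent. Kinetic estimates of $\eta/s$ require an assumption on the range of the interaction in addition to $S=-1$.

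\section{Conclusions}

We have realized the two-dimensional unitary limit with an explicit pair Hamiltonian, and determined its equation of state exactly for all $\mu/T$. The result is the TBA equation (\ref{TBA}). Attractive unitary fermions have the thermodynamics of free bosons, and repulsive ones that of particles with exclusion parameter $2$.

The scope of the result should be kept in mind. The interaction is non-local. Many-body energies can depend on off-shell matrix elements\cite{Arriola}, so eq. (\ref{main}) need not hold for other interactions with the same S-matrix, and it makes no prediction for the zero-range gases of cold atom experiments. At positive temperature the attractive end point is approached from $\nu>-1$, and we have not shown that this limit commutes with $\tau\to\infty$. The proof gives no rate of convergence, and does not cover bosons. Finally, eq. (\ref{frozen}) concerns a relaxation time, and we have not computed $\eta/s$ itself.

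\section{Appendix A: The two-body S-matrix}

In the s-wave use the relative energy $E=k^2$ as the variable, so that $(dk)=dE/4\pi$. The interaction then has kernel $(\nu/2)\,\hat u_\tau(E-E')$ on $L^2(0,\infty)$. Regard wave functions as defined for all real $E$, and let $\Pi$ project onto $E>0$. In the conjugate variable $s$, with $E=i\partial_s$, the relative Hamiltonian is
\[
H_{\rm rel}=E+\pi\nu\,\Pi\,u_\tau(s)\,\Pi
\]
Without the projections, the time-dependent Schr\"odinger equation is solved by
\[
\Psi(s,t)=g(s)\,\phi(s+t),\qquad
g(s)=\exp\Bigl(-i\pi\nu\int_s^\infty u_\tau\Bigr)
\]
This tends to the free solution as $t\to-\infty$, and to $e^{-i\pi\nu}$ times the free solution as $t\to+\infty$. Its projection satisfies
\[
(i\partial_t-H_{\rm rel})\,\Pi\Psi=\pi\nu\,\Pi\,u_\tau\,(1-\Pi)\Psi
\]

The derivative of $g$ has the form $\tau^{-1}b(s/\tau)$, with $b$ a Schwartz function. Away from the origin, the Fourier transform of $g$ is therefore a constant times $\hat b(\tau E)/E$. For $E<0$,
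\[
\Psi(E,t)={\rm const}\int dE'\,\frac{\hat b(\tau(E-E'))}{E-E'}\,e^{-iE't}\,\phi(E')
\]
On the support of $\phi$, the difference $|E-E'|$ is bounded away from zero. Two integrations by parts in $E'$ give, for every $n$,
\[
\|(1-\Pi)\Psi(t)\|\leq C_n\,\tau^{-n}/(1+t^2)
\]
Integrating the equation for $\Pi\Psi$ over time shows that the M\o ller operators $\Omega_\pm$ exist on such packets, and that $\|\Omega_-\phi-e^{-i\pi\nu}\Omega_+\phi\|=O(\tau^{-n})$. Since $S=\Omega_+^\dagger\Omega_-$, this is eq. (\ref{Slimit}).

\section{Appendix B: Four-point function of a stationary state}

The approach of free fermions to quasi-free states was studied in \cite{Lanford,Gluza} under clustering assumptions. We have no clustering estimate for our limiting state, so we prove directly the statement needed in section IV. The argument uses two known ideas. A sharp dispersion law excludes scattering\cite{NRT}, and the square of a cubic fermion operator is bounded by an anticommutator of lower degree\cite{Christiansen}.

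Let $\Gamma$ now be a single ergodic component, extended to a gauge invariant state on all fermion operators. Let $c_1,\ldots,c_4$ be annihilation operators with Schwartz wave functions, and put $\gamma_{ij}=\Gamma(c_i^\dagger c_j)$. Wick's rule is the statement $\Gamma(c_1^\dagger Y)=0$, where
\[
Y=c_2^\dagger c_3c_4-\gamma_{23}\,c_4+\gamma_{24}\,c_3
\]

By the spectral theorem, any function $X\mapsto\Gamma(A^\dagger\alpha_XA')$ is the Fourier transform of a finite measure in momentum and energy. The measure is positive if $A=A'$. For $A=A'=c_1$ it lies on the paraboloid $\Sigma=\{(p,\omega_p)\}$. It therefore suffices to show that the measure of $Y$ gives zero weight to $\Sigma$. That measure is bounded above by the measure whose Fourier transform is
\[
\Gamma\bigl(\{Y^\dagger,\alpha_XY\}\bigr)
\]
because $\Gamma(\alpha_X(Y)\,Y^\dagger)$ is also a positive definite function of $X$.

Move the factors of $\alpha_XY$ through those of $Y^\dagger$. The terms without contractions cancel in the anticommutator, leaving terms with one, two or three contractions. Each contraction is the Fourier transform of an integrable density in $p$. This density lies on $\Sigma$ if the contracted factor of $\alpha_XY$ is an annihilator, and on $-\Sigma$ if it is a creator. Every term is thus the convolution of one such density with a finite measure $m$. There are three cases.

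(i) With one contraction on $\Sigma$, the measure $m$ belongs to a function $\Gamma(A^\dagger\alpha_XA')$. Up to sign, $A$ and $A'$ are each one of $c_2^\dagger c_3-\gamma_{23}$ and $c_2^\dagger c_4-\gamma_{24}$; the constants come from the linear terms of $Y$. These operators are gauge invariant and have zero mean. By ergodicity $m$ has no atom at the origin.

(ii) With one contraction on $-\Sigma$, the measure $m$ belongs to $c_3c_4$. We need only that it is finite.

(iii) With two or three contractions, $m$ is a convolution of two densities on $\pm\Sigma$, since any remaining factor is a two-point function. Its momentum marginal is absolutely continuous, so it has no atoms.

The weight given to $\Sigma$ by the convolution of $m$ with a density $r$ on $\pm\Sigma$ is
\[
\int dm(q,E)\int(dp)\,r(p)\,{\bf 1}\{\omega_{q\pm p}=E\pm\omega_p\}
\]
For the lower sign, the condition on $p$ defines at most a circle. For the upper sign it defines a line if $q\neq0$, and the empty set if $q=0$ and $E\neq0$. All of these sets have zero area. The only possible contribution is from the upper sign with $(q,E)=(0,0)$, and by (i) and (iii) there is no atom there. Hence $\Gamma(c_1^\dagger Y)=0$.

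Applying Wick's rule to $B_F^\dagger B_{F'}$, and symmetrizing in $p$ and $p'$, gives eq. (\ref{wick}).

\end{document}
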